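# Knot traces and concordance via Donaldson's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Piccirillo proved that there are infinitely many pairs of knots that have diffeomorphic 0-traces but are not smoothly concordant, even up to reversal. We give a short proof from Donaldson's diagonalization theorem. The knots come from a linear involution of the 3-torus. The proof uses no Floer homology, Khovanov homology or computer calculation, and needs no diagram of the knots.

## 1. Introduction

Manifolds are smooth and oriented, and $\cong$ denotes orientation-preserving diffeomorphism. The *0-trace* $X_0(K)$ of a knot $K\subset S^3$ is obtained by attaching a 0-framed 2-handle to $B^4$ along $K$. We write $-K$ for the reversed mirror image of $K$. We write $\Sigma(K)$ for the double branched cover, which does not depend on the orientation of $K$.

**Theorem.** *For every odd $p\ge 1$ there are knots $K$ and $K'$ of determinant $p$ such that*

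1. *$X_0(K)\cong X_0(K')$, and*
2. *for every choice of orientations, $K\#-K'$ has infinite order in the smooth concordance group.*

*In particular, infinitely many pairs of knots have diffeomorphic 0-traces and are distinct in smooth concordance, even up to reversal.*

### Previous results

Yasui [18] disproved the revised Akbulut–Kirby conjecture by finding knots with the same 0-surgery that are not concordant up to reversal. His knots have different traces. The last sentence of the Theorem is the main result of Miller and Piccirillo [13], and it disproved a conjecture of Abe. I know of three earlier methods for distinguishing the concordance classes of knots with the same 0-trace.

- Miller and Piccirillo [13] use Heegaard Floer $d$-invariants. They find the dual of a satellite pattern and identify two double branched covers by sequences of diagrams. They then compute the two $d$-invariants and prove a monotonicity result under twisting.
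- Piccirillo [16] proves the stronger statement that the slice genera can differ. She uses Rasmussen's invariant and a computer calculation of the Khovanov homology of a diagram with about 40 crossings. Her work on the Conway knot [17] gives another pair by the same method.
- Hayden, Mark and Piccirillo [9] distinguish such knots by computer calculations of the knot Floer invariants $\tau$ and $\epsilon$.

Kegel and Motegi [10] recently treated all nonzero framings using the Alexander polynomial. That polynomial is determined by the 0-trace, and for framing zero they rely on [13].

### What is new

The contribution is the proof. I do not claim that the knots are new, and differences of infinite order also follow from the earlier methods.

We express $\Sigma(K)$ and $\Sigma(K')$ as $k$-surgery and $(-k)$-surgery on two knots in a single 3-manifold $N$, with $k$ as large as we like (Lemma 1). For large $k$, definite fillings of these surgeries can be obtained from fillings of $N$ **without identifying the two knots** (Lemma 2). So only $N$ has to be understood, and we take it to be a surgery on the Borromean rings (Lemmas 3 and 4).

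Several ingredients are borrowed. Cancelling one 1-handle in two ways is Piccirillo's formulation [16] of constructions of Akbulut [1], Lickorish [12], Brakes [3] and Gompf–Miyazaki [7]. The opposite twisting of the two knots appears in [2] and [13], and the use of double covers of a twist family comes from [13]. Blowing up immersed disks to obtain definite fillings is a device found in Cochran–Gompf [5] and Owens–Strle [15]. Equivariant surgery is Montesinos's trick [14]. The forms of these ideas that we need are proved below.

### Results used

Besides elementary handle calculus [8], we use four standard facts.

**(A)** If the intersection form of a closed smooth 4-manifold is negative definite, then it is diagonalizable over $\mathbb Z$. There is no hypothesis on the fundamental group (Donaldson [6]).

**(B)** For any knot $J$, the manifold $\Sigma(J)$ is a rational homology sphere with $|H_1|=\det J$. If $J$ is slice, then $\Sigma(J)$ bounds a rational homology ball [4].

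**(C)** The standard Kirby diagram of $T^2\times D^2$ is the Borromean rings with two components dotted and the third 0-framed. The 0-framed meridians of the dotted components are the two coordinate circles of $T^2$, placed in distinct fibres of $T^2\times\partial D^2$ and given their product framings [8, §§4.6, 6.1, 8.2].

**(D)** The $(-1,-1,-1)$-surgery on the Borromean rings is $(-1)$-surgery on the left-handed trefoil. This is the Poincaré sphere, oriented as the boundary of the plumbing with negative definite form $-E_8$ [8, 11].

If $\beta$ is a knot in a 3-manifold $N$ with a chosen longitude $\lambda$ and right-handed meridian $\mu$, then $N_k(\beta)$ denotes surgery with slope $\lambda+k\mu$. Note that $(-N)_k(\beta)=-N_{-k}(\beta)$.

## 2. Two knots from one link

Call a link $B\cup G\subset S^1\times S^2$ *cancelling* if each of its two components meets some sphere $\{\theta\}\times S^2$ transversely in exactly one point. The sphere may depend on the component.

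**Lemma 1.** *Let $N\to S^1\times S^2$ be a double cover branched along a cancelling link $B\cup G$, with preimage $\tilde B\cup\tilde G$. There are longitudes of $\tilde B$ and $\tilde G$, and for every $k\in\mathbb Z$ knots $K_k,K_k'\subset S^3$, such that*
$$X_0(K_k)\cong X_0(K_k'),\qquad \Sigma(K_k)\cong N_k(\tilde B),\qquad \Sigma(K_k')\cong N_{-k}(\tilde G).$$

*Proof.* Orient $B$ and $G$ to represent the same generator of $H_1(S^1\times S^2)$. Let $E$ be the link exterior, and let $\mu_B,\mu_G$ be right-handed meridians. A punctured sphere $\{\theta\}\times S^2$ shows that $\mu_B+\mu_G=0$ in $H_1(E)$.

The cover is given by a homomorphism $\chi\colon H_1(E)\to\mathbb Z/2$ that is nonzero on both meridians. Choose a longitude $\lambda_B$ of $B$ with $\chi(\lambda_B)=0$. The kernel of $H_1(E)\to H_1(S^1\times S^2)$ is generated by the meridians, hence by $\mu_G$. So some longitude $\lambda_G$ of $G$ is homologous to $\lambda_B$ in $E$. For every $k$ we then have
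$$\lambda_B+2k\mu_B=\lambda_G-2k\mu_G\quad\text{in }H_1(E).\tag{1}$$

*The traces.* Let $X$ be $S^1\times B^3$ with 2-handles attached along $B$ and $G$, framed by the two sides of (1). Any sphere $\{\theta\}\times S^2$ can serve as the belt sphere of the 1-handle, so either 2-handle cancels the 1-handle.

Cancel with the handle on $B$. Then $G$ becomes a knot $K_k\subset S^3$, whose exterior is $E$ filled along $\lambda_B+2k\mu_B$. By (1), the framing curve of $K_k$ is null-homologous in this exterior. Thus $X\cong X_0(K_k)$. Cancelling with the handle on $G$ instead turns $B$ into a knot $K'_k$ with $X\cong X_0(K_k')$.

*The covers.* Since $\chi$ vanishes on $\lambda_B$ and $\lambda_G$, these curves lift to longitudes $\tilde\lambda_B,\tilde\lambda_G$ of $\tilde B,\tilde G$. The meridian $\tilde\mu_B$ of $\tilde B$ covers $\mu_B$ twice. Hence the filling curve $\lambda_B+2k\mu_B$ lifts to $\tilde\lambda_B+k\tilde\mu_B$, and the cover extends without branching over the surgery solid torus. This exhibits $N_k(\tilde B)$ as the double cover of $S^3$ branched along $K_k$. In the same way, $\lambda_G-2k\mu_G$ lifts to $\tilde\lambda_G-k\tilde\mu_G$, so $\Sigma(K_k')\cong N_{-k}(\tilde G)$. ∎

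## 3. Large surgeries

**Lemma 2.** *Let $Z$ be a compact simply connected 4-manifold with negative semidefinite intersection form, and let $N=\partial Z$. Let $\beta\subset N$ be a knot, with a chosen longitude, that meets a closed oriented surface $T\subset N$ transversely in one point. Then for all sufficiently large $k$, the manifold $N_k(\beta)$ bounds a compact negative semidefinite 4-manifold $W$. If the form of $Z$ contains $-E_8$ as a sublattice, then so does that of $W$.*

*Proof.* Since $Z$ is simply connected, $\beta$ bounds an immersed disk with only transverse double points. Near each double point, whatever its sign, there is an orientation-preserving chart in which the two sheets, taken without orientations, are the coordinate axes of $\mathbb C^2$. Blowing up the origin separates them. So $\beta$ bounds an embedded disk $D$ in some $Z'=Z\# n\overline{\mathbb{CP}}{}^2$.

The normal bundle of $D$ induces a framing $k_0$ on $\beta$. Blowing up a further point of $D$ lowers its relative self-intersection number by one, and so raises the induced framing by one. We can therefore arrange that $D$ induces any given framing $k\ge k_0$.

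Let $W$ be the complement in $Z'$ of an open tubular neighbourhood of $D$. Then $\partial W=N_k(\beta)$. The form of $W$ is negative semidefinite because that of $Z'$ is.

By the exact sequence of the pair $(Z',W)$, a class in $H_2(Z')$ comes from $H_2(W)$ exactly when its intersection number with $D$ is zero. Orient $T$ so that $[T]\cdot D=1$. Then for every $x\in H_2(Z)$, the class
$$x-(x\cdot D)[T]$$
comes from $H_2(W)$. Since $T$ lies in the boundary, $[T]$ pairs trivially with all of $H_2(Z')$, so this correction changes no intersection numbers. Applying it to a basis of $-E_8$ proves the last claim. ∎

## 4. The example

Fix an odd integer $p\ge1$. Write $T^3=\mathbb R^3/\mathbb Z^3=\partial(T^2\times D^2)$, with coordinates $(x,y)$ on $T^2$ and $z$ on $\partial D^2$. Consider the circles
$$C_1=\{y=0,\ z=0\},\qquad C_2=\{x=\tfrac14,\ z=\tfrac12\},$$
with their product framings. **Let $N$ be obtained from $T^3$ by $\frac{p+1}{p}$-surgery on $C_1$ and $2$-surgery on $C_2$.**

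By (C) and two slam-dunks, $N$ is surgery on the Borromean rings with coefficients
$$\Big(-\frac{p}{p+1},\ -\frac12,\ 0\Big).\tag{2}$$
In particular, $H_1(N)\cong\mathbb Z/p\oplus\mathbb Z$.

**Lemma 3.** *The manifold $N$ is a double cover of $S^1\times S^2$ branched along a cancelling link.*

*Proof.* Consider the orientation-preserving involution
$$\iota(x,y,z)=(z-x,\ z-y,\ z)$$
of $T^3$. On each level torus $\{z=\text{const}\}$ it is a point reflection, with four fixed points and quotient a sphere. So $T^3/\iota$ is an orientable sphere bundle over the $z$-circle. We identify it with $S^1\times S^2$, preserving levels.

The fixed set of $\iota$ consists of the two circles
$$f(t)=\big(\tfrac t2,\tfrac t2,t\big),\qquad g(t)=\big(\tfrac{t+1}2,\tfrac t2,t\big),\qquad t\in\mathbb R/2\mathbb Z.$$
It meets $C_1$ at $f(0)$ and $g(0)$, and it meets $C_2$ at $f(\frac12)$ and $g(\frac32)$. These points cut it into four arcs, which we direct upwards, by increasing $t$:

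| arc | leaves | arrives at | points on $z=\frac14$ | points on $z=\frac34$ |
|---|---|---|---|---|
| $f[0,\frac12]$ | $C_1$ | $C_2$ | 1 | 0 |
| $g[0,\frac32]$ | $C_1$ | $C_2$ | 2 | 1 |
| $f[\frac12,2]$ | $C_2$ | $C_1$ | 1 | 2 |
| $g[\frac32,2]$ | $C_2$ | $C_1$ | 0 | 1 |

We now perform the surgeries equivariantly. On the slab $-\frac14<z<\frac34$, put $u=x-\frac z2$ and $v=y-\frac z2$. Then
$$\iota(u,v,z)=(-u,-v,z),\qquad C_1=\{v=0,\ z=0\},\qquad C_2=\{u=0,\ z=\tfrac12\}.$$
A thin round tube about $C_i$ is invariant. Give its boundary linear coordinates $\mathbb R^2/\mathbb Z^2$, with basis the meridian $\mu$ and the product longitude $\lambda$, in which $\iota$ acts as $-1$. There are two fixed points on the top of the tube, differing by $\frac12\lambda$. There are two more on the bottom, also differing by $\frac12\lambda$.

Glue in the surgery solid torus $S^1\times D^2\subset\mathbb C^2$ by a linear map of boundary tori. Then $\iota$ extends over it as complex conjugation in both coordinates. The old and new solid tori both have quotient a 3-ball. Hence $N/\iota$ is still $S^1\times S^2$, and the level spheres $z=\frac14$ and $z=\frac34$ are untouched.

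The fixed set in the new solid torus consists of two diameters of meridian disks. If the surgery slope is $a\mu+b\lambda$, the ends of each diameter differ by $\frac12(a\mu+b\lambda)$. Both of our slopes have $a$ even and $b$ odd, so this difference is $\frac12\lambda$. Thus top is joined to top and bottom to bottom. In other words, at each $C_i$ the two leaving arcs are joined to each other, and so are the two arriving arcs.

The fixed set in $N$ therefore has two components. One, $\tilde B$, is formed from the first two rows of the table, and it meets the level $z=\frac34$ exactly once. The other, $\tilde G$, is formed from the last two rows, and it meets the level $z=\frac14$ exactly once. Both intersections are transverse, so the image of $\tilde B\cup\tilde G$ in $S^1\times S^2$ is a cancelling link. ∎

**Lemma 4.** *The manifold $N$ is the oriented boundary of compact simply connected 4-manifolds $Z_+$ and $Z_-$, where $Z_+$ is positive semidefinite, and $Z_-$ is negative semidefinite with form containing $-E_8$.*

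*Proof.* To build $Z_+$, attach 2-handles to $T^2\times D^2$, all with framing $2$. Attach one along $C_2$, and attach $p$ along a chain that starts with $C_1$, each later member being a meridian of the previous one. The continued fraction $2-1/(2-\cdots)$ with $p$ twos equals $\frac{p+1}{p}$, so $\partial Z_+=N$.

The circles $C_1,C_2$ form a basis of $\pi_1(T^2\times D^2)=\mathbb Z^2$. Hence $Z_+$ is simply connected, and $H_2(Z_+)$ has a basis consisting of $T^2\times\{0\}$ and the $p-1$ spheres given by the later members of the chain. The form is $\langle0\rangle\oplus A_{p-1}$, where $A_{p-1}$ is the positive definite root lattice (zero if $p=1$).

To build $Z_-$, start with the $-E_8$ plumbing. By (D), its boundary $P$ is $(-1,-1,-1)$-surgery on the Borromean rings. Attach 2-handles along meridians of the three rings, with framings $-(p+1)$, $-2$ and $-1$ in this diagram. Slam-dunking the meridians changes the coefficients of the rings to
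$$-1+\frac1{p+1},\qquad -1+\frac12,\qquad -1+1.$$
These are the coefficients (2), so $\partial Z_-=N$. Since $Z_-$ has no 1-handles, it is simply connected.

As $P$ is a homology sphere, the form of $Z_-$ is the direct sum of $-E_8$ and the linking matrix in $P$ of the three new attaching circles. This matrix is diagonal, because the rings have pairwise linking number zero. The $(-1)$-surgery on a ring raises the framing of its meridian by one. The form of $Z_-$ is therefore
$$-E_8\oplus\langle-p\rangle\oplus\langle-1\rangle\oplus\langle0\rangle,$$
as required. ∎

## 5. Proof of the Theorem

Apply Lemma 1 to the cover in Lemma 3. Put $K=K_k$ and $K'=K'_k$, with $k$ to be chosen large. Then $X_0(K)\cong X_0(K')$.

**Infinite order.** Each of $\tilde B$ and $\tilde G$ meets a level torus in $N$ transversely once. So Lemma 2 applies both to $(Z_-,\tilde B)$ and to $(-Z_+,\tilde G)$. For large $k$ it gives negative semidefinite manifolds $W$ and $W'$ with
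$$\partial W=N_k(\tilde B)\cong\Sigma(K),\qquad \partial W'=(-N)_k(\tilde G)=-N_{-k}(\tilde G)\cong-\Sigma(K'),$$
where the form of $W$ contains $-E_8$.

Orient the knots arbitrarily and put $J=K\#-K'$. Then $\Sigma(J)$ bounds the boundary connected sum $W\natural W'$.

Suppose that the connected sum of $m\ge1$ copies of $J$ is slice. By (B), we can cap off the boundary connected sum of $m$ copies of $W\natural W'$ with a rational homology ball. This does not change the rational intersection form. The resulting closed 4-manifold is therefore negative semidefinite, hence negative definite by Poincaré duality, and its form contains $-E_8$. By (A), the lattice $E_8$ embeds in a standard lattice $\mathbb Z^r$.

This is impossible. Since $E_8$ is unimodular, we would have $\mathbb Z^r=E_8\oplus E_8^\perp$. Nonzero vectors of $E_8$ have square at least $2$, so every standard basis vector would lie in $E_8^\perp$, which is absurd. Thus $J$ has infinite order. In particular, $K$ is concordant neither to $K'$ nor to its reverse.

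**The determinant.** Let $T\subset N$ be the level torus meeting $\tilde B$ once. The meridian of $\tilde B$ bounds a punctured copy of $T$ in the exterior of $\tilde B$. So that exterior has the same first homology as $N$, and
$$H_1(\Sigma(K))\cong H_1(N)/\langle[\tilde B]\rangle .$$
We have $H_1(N)\cong\mathbb Z/p\oplus\mathbb Z$, and $[\tilde B]$ generates this group modulo torsion because $\tilde B\cdot T=\pm1$. The quotient is therefore $\mathbb Z/p$, so $\det K=p$. The same argument with $\tilde G$ gives $\det K'=p$.

Different values of $p$ thus give different pairs, which completes the proof. ∎

Since slice knots have square determinant, letting $p$ run through the odd primes even gives pairs in which all the knots lie in distinct concordance classes.
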